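\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cor}{\mathbf{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Der}{\mathsf{D}}
\newcommand{\RD}{\mathrm{D}}
\newcommand{\stK}{\mathfrak{K}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rsect}{\mathrm{R}\Gamma}
\newcommand{\rhom}{\mathrm{R}\mathcal{H}om}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\isoto}{\xrightarrow{\,\sim\,}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Path spaces and bi-thickenings of the diagonal}
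\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To every finite-dimensional proper metric space $X$ we attach a thickening kernel, given by the cohomology of the spaces of paths of bounded length. It is the kernel of Petit and Schapira when $X$ is a good metric space.

Assume that $X$ is geodesic and that short loops are cohomologically trivial at a dense set of points. We prove that, over a field, the kernel is a bi-thickening if and only if $X$ is a homology manifold whose path spaces have q-tame persistent cohomology. In particular, a good metric space has a metric bi-thickening exactly when it is a homology manifold. The criterion holds for all complete sub-Riemannian metrics and all complete continuous Finsler metrics. It fails for some geodesic metrics on the plane.

On any complete Riemannian manifold, with no assumption on the convexity radius, the kernel is the sheaf quantization of the geodesic flow.
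\end{abstract}

\tableofcontents

\section*{Introduction}
This paper has two goals: to thicken the diagonal of an arbitrary finite-dimensional proper metric space, and to decide when the resulting kernels are invertible.

Thickening kernels were introduced by Petit and Schapira~\cite{PS23} in order to carry the convolution distance of~\cite{KS18} beyond vector spaces. Such a kernel is a semigroup $(\stK_a)_{a\geq0}$ of sheaves on $X\times X$ with compatible restriction morphisms, and it defines an interleaving distance for sheaves on $X$. It is a bi-thickening if it extends to all $a\in\R$. In~\cite{PS23} a thickening is constructed on \emph{good} metric spaces, in which intersections of small balls are contractible up to a uniform radius. It is shown to be a bi-thickening when $X$ is moreover a topological manifold subject to two local convexity conditions and an acyclicity condition. Finally, on a complete Riemannian manifold with positive convexity radius, it is identified with the quantization~\cite{GKS12} of the geodesic flow. A positive convexity radius is also assumed in the recent survey~\cite{Sc26}.

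For closed Riemannian manifolds, Zhang~\cite{Zh23} described the associated microlocal projector by means of discrete paths and related it to loop spaces (see also~\cite{GVZ26}). Arai~\cite{Ar25} computed the quantization for spheres and complex projective spaces. Certain non-smooth Hamiltonian objects have been quantized in~\cite{AI22,GV22}, as limits for the interleaving distance. All these constructions start from smooth flows.

\medskip
Let $X$ be a proper metric space, let $P_a$ be the space of $a$-Lipschitz paths $[0,1]\to X$ and let $e\colon P_a\to X\times X$ be the end-point map. We set
\[
\stK_a=\rR e_*\cor_{P_a}.
\]
This is always a thickening kernel, and it is that of~\cite{PS23} on good metric spaces (Theorem~\ref{th:path}). We call it the \emph{path kernel}, and prove the following about it.

\medskip\noindent
(1) Let $X$ be geodesic and let $\cor$ be a field. Say that $X$ is \emph{tame} if the maps $H^*(P_b(x,y))\to H^*(P_a(x,y))$ have finite rank for $a<b$, where $P_a(x,y)=e^{-1}(x,y)$. Say that a point $x$ is \emph{regular} if the reduced cohomology of $P_\eps(x,x)$ dies on sufficiently short loops, for every $\eps>0$. For instance, a point with a Riemannian neighborhood is regular. Our main result (Theorem~\ref{th:main}) is the equivalence
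\[
\begin{array}{c}\text{$X$ is a tame}\\ \text{homology manifold}\end{array}
\quad\Longleftrightarrow\quad
\begin{array}{c}\text{$\stK$ is a bi-thickening and}\\ \text{regular points are dense.}\end{array}
\]

It follows that a good metric space has a metric bi-thickening if and only if it is a homology manifold (Corollary~\ref{cor:good}). The three extra conditions of~\cite{PS23} are thus not needed for the existence of the bi-thickening. We also obtain a bi-thickening on every complete sub-Riemannian or continuous Finsler manifold (Theorem~\ref{th:subfinsler}), although the Hamiltonian is then not smooth and~\cite{GKS12} does not apply. One could hope that every proper geodesic metric on a manifold gives a bi-thickening. This is false, already on $\R^2$ (Proposition~\ref{pro:counter}).

\medskip\noindent
(2) On every complete Riemannian manifold, the path kernel coincides with the quantization of the geodesic flow (Theorem~\ref{th:riemann}).

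\medskip
The proof of the main theorem uses no micro-support. A one-sided propagation property holds on every proper metric space (Lemma~\ref{le:orth}), and on a homology manifold duality turns it into the opposite one. This use of duality is modelled on the Sabloff--Serre duality of~\cite{Li21,KL22}, and it replaces the lemma of Guillermou used in~\cite[\S\,3.2]{PS23}. Our causal sheaves are a metric version of the sheaves with micro-support in a causal cone of~\cite{JS16}. Tameness is the q-tameness of persistence theory, taken in all degrees at once; see~\cite{BMS21,BMW25} for related results on function spaces.

Two questions remain open. We do not know whether invertibility alone forces regular points to be dense. Nor do we know whether a space all of whose points are regular is tame, even when its metric is bi-Lipschitz to a Riemannian one.

\section{Sheaves and path spaces}

\subsection{Sheaves and thickening kernels}
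Our notations are those of~\cite{KS90}. The ring $\cor$ is commutative and has finite global dimension. A space is \emph{good} if it is Hausdorff, locally compact, countable at infinity and of finite flabby dimension. All our good spaces are metrizable, so their products and open subsets are good. On a good space $Z$ we use the unbounded derived category $\Der(\cor_Z)$, with the six operations of~\cite{Sp88}. Path spaces are locally compact but infinite-dimensional, and on them we only use complexes bounded below.

Tensor products are derived, $\omega_Z$ is the dualizing complex and $\RD'=\rhom(\,\cdot\,,\cor_Z)$. If $F$ is a sheaf on $Z\times\R$ and $I$ is an interval, $F_I$ stands for $F\otimes\cor_{Z\times I}$. We write $H^*(Z)$ for sheaf cohomology with coefficients in $\cor$, summed over all degrees, and $\widetilde H^*(Z)$ for reduced cohomology. We use three classical facts:
\begin{itemize}
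\item a proper map $f$ with contractible fibers satisfies $\rR f_*\cor\simeq\cor$ (Vietoris--Begle);
\item maps which are homotopic over a base induce the same morphism on direct images~\cite[\S\,2.7]{KS90};
\item $H^*$ takes projective limits of compact spaces to inductive limits~\cite[\S\,II.14]{Br97}.
\end{itemize}

Kernels are composed by $K\circ L=\rR q_{13!}(q_{12}^{-1}K\otimes q_{23}^{-1}L)$. For $X$ good, this makes $\Der(\cor_{X\times X})$ a monoidal category with unit $\cor_\Delta$. Following~\cite{PS23}, but allowing unbounded complexes, a \emph{thickening kernel} is a monoidal presheaf $\stK$ on $(\R_{\geq0},+)$ with values in this category. It consists of objects $\stK_a$, transitive morphisms $\rho_{a,b}\colon\stK_b\to\stK_a$ for $a\leq b$, and isomorphisms $\cor_\Delta\simeq\stK_0$ and $\phi_2\colon\stK_a\circ\stK_b\isoto\stK_{a+b}$. The latter are associative, unital and compatible with the $\rho$'s. It is a \emph{bi-thickening} if it extends to $(\R,+)$.

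\begin{lemma}\label{le:extend}
A thickening kernel is a bi-thickening if and only if $\stK_c$ is invertible for some $c>0$. The extension is then unique up to isomorphism.
\end{lemma}
\begin{proof}
The condition is clearly necessary. Assume it. For $0\leq a\leq mc$, both $\stK_a\circ\stK_{mc-a}$ and $\stK_{mc-a}\circ\stK_a$ are isomorphic to $\stK_c^{\circ m}$, so every $\stK_a$ is invertible.

For $a\in\R$ and $r\geq\max(0,-a)$, set $\stK_a=\stK_{a+r}\circ\stK_r^{-1}$. The isomorphisms $\phi_2$ identify these objects for different $r$, transitively by associativity. Since $\cdot\circ\stK_r$ is an equivalence, there are unique morphisms $\rho_{a,b}$ and $\phi_2(a,b)$ which, composed with $\stK_r$ for $r$ large, become $\rho_{a+r,b+r}$ and
\[
\stK_a\circ\stK_b\circ\stK_r\simeq\stK_a\circ\stK_{b+r}\simeq\stK_{a+b+r}.
\]
After composition with a large $\stK_r$, each axiom reduces to the same axiom on $\R_{\geq0}$. Any extension satisfies these formulas, whence uniqueness.
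\end{proof}

\subsection{The path kernel}
Let $(X,d)$ be a metric space, where $d$ may take the value $+\infty$. Denote by $B_a(x)$ and $B^\circ_a(x)$ the closed and open balls, and set $\Delta_a=\{d\leq a\}$ and $\Delta_a^\circ=\{d<a\}$. From now on we assume:
\begin{equation}\label{hyp:proper}
\text{the space $X$ is good and its closed balls are compact.}
\end{equation}
We call $X$ \emph{geodesic} if any two points at finite distance are joined by a path whose length is that distance.

Let $P_a$ be the space of $a$-Lipschitz maps $\gamma\colon[0,1]\to X$ with the uniform topology. It is empty for $a<0$. Set $e_i(\gamma)=\gamma(i)$ for $i=0,1$, and
\[
e=(e_0,e_1),\qquad P_a(x)=e_0^{-1}(x),\qquad P_a(x,y)=e^{-1}(x,y).
\]
By Ascoli's theorem, $e_0$ and $e_1$ are proper on $P_a$. The space $P_a(x)$ is contractible, by $\gamma\mapsto\gamma(\lambda\,\cdot)$.

The reverse of $\gamma$ is denoted $\bar\gamma$. Concatenation at the parameter $a/(a+b)$ is an associative homeomorphism
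\[
P_a\times_XP_b\isoto P_{a+b},\qquad(\gamma,\gamma')\mapsto\gamma\cdot\gamma'.
\]
Most of our homotopies are of the following kind. Let $\gamma\in P_c$, and let $\varphi_0,\varphi_1\colon[0,1]\to[0,1]$ be $(b/c)$-Lipschitz maps which agree at $0$ and $1$. Then
\begin{equation}\label{eq:repar}
\lambda\mapsto\gamma\circ((1-\lambda)\varphi_0+\lambda\varphi_1)
\end{equation}
is a homotopy in $P_b$ with fixed end points, continuous in $\gamma$. It allows us to change parametrizations and to cancel a path against its reverse.

\begin{definition}
For $a\geq0$ we set $\stK_a=\rR e_*\cor_{P_a}$. The morphism $\rho_{a,b}$ is induced by the inclusion $P_a\subset P_b$. We call $\stK$ the \emph{path kernel} of $X$.
\end{definition}

The stalk of $\stK_a$ at $(x,y)$ is $\rsect(P_a(x,y);\cor)$. Reversing paths shows that $\stK_a$ is symmetric. Since $P_a(x)$ is contractible, $\rho_{0,a}$ induces isomorphisms
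\begin{equation}\label{eq:const}
\rR q_{1!}\stK_a\simeq\cor_X\simeq\rR q_{2!}\stK_a.
\end{equation}

Recall from~\cite[\S\,2.1]{PS23} that a metric space is \emph{good} if it is good as a topological space and there is $\alpha>0$ such that, for $a,b\geq0$ with $a+b\leq\alpha$:
\begin{equation}\label{hyp:good}
\left\{\parbox{62ex}{each set $B_a(x)\cap B_b(y)$ is empty or contractible,\\
both projections are proper on $\Delta_a$,\\
$\Delta_a\circ\Delta_b=\Delta_{a+b}$.}\right.
\end{equation}
Its \emph{metric thickening} is the unique thickening kernel which restricts to $a\mapsto\cor_{\Delta_a}$ on $[0,\alpha]$. Uniqueness is the extension theorem of~\cite[\S\,1.2]{PS23}, which is valid in any monoidal category.

A good metric space is complete and, by taking successive midpoints, two points at distance at most $\alpha$ are joined by a geodesic. Replacing $d$ by the associated length distance therefore changes neither the spaces $P_a$ nor the sets $\Delta_a$ for $a\leq\alpha$. By the Hopf--Rinow theorem~\cite[\S\,2.5]{BBI01}, the new distance is geodesic and satisfies~\eqref{hyp:proper}. We always make this replacement.

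\begin{theorem}\label{th:path}
The path kernel is a thickening kernel. If $X$ is a good metric space, it is the metric thickening.
\end{theorem}
\begin{proof}
(i) We have $\stK_0=\cor_\Delta$. By proper base change and the K\"unneth formula, $\stK_a\circ\stK_b$ is the direct image of the constant sheaf on $P_a\times_XP_b$. So concatenation defines $\phi_2$, which is associative and unital. For $a\leq a'$ and $b\leq b'$, the two natural maps $P_a\times_XP_b\to P_{a'+b'}$ are homotopic over $X\times X$ by~\eqref{eq:repar}. This is the compatibility with $\rho$.

(ii) Let $X$ be good and let $d(x,y)\leq a\leq\alpha$. Let $C_j$ be the compact space of chains $x=x_0,\dots,x_{2^j}=y$ with steps at most $2^{-j}a$. Then $C_0$ is a point and $P_a(x,y)=\varprojlim C_j$. The fibers of $C_{j+1}\to C_j$ are products of non-empty intersections of two balls, hence contractible. So $P_a(x,y)$ is acyclic, and the natural morphism $\cor_{\Delta_a}\to\stK_a$ is an isomorphism.

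These isomorphisms respect $\rho$ and $\phi_2$, because all the morphisms involved preserve the section $1$. It remains to apply the uniqueness of the metric thickening.
\end{proof}

\subsection{Causal sheaves}
We assemble the $\stK_a$ into a single sheaf on $X\times X\times\R$:
\[
W=\rR(e\times\mathrm{id})_*\cor_{\mathcal P},\qquad\mathcal P=\{(\gamma,t);\ \gamma\in P_t\}.
\]
It vanishes for $t<0$, and its restriction to $t=a\geq0$ is $\stK_a$. Let $W^u$ be the inverse image of $W$ by $t\mapsto t+u$. The inclusions of path spaces give morphisms $W^{u'}\to W^u$ for $u\leq u'$.

If $S$ is a good space and $B\in\Der^+(\cor_{X\times S})$, we denote by $W\circ B$ the composition in the second variable, a sheaf on $X\times S\times\R$. We set $W_x=W\circ\cor_{\{x\}}$.

\begin{definition}
An object $F\in\Der^+(\cor_{X\times S\times\R})$ is \emph{causal} if the following holds. For every $s\in S$ and every $1$-Lipschitz map $\sigma\colon[a,b]\to X$, the inverse image $F_\sigma$ of $F$ by $t\mapsto(\sigma(t),s,t)$ satisfies $\rsect_c([a,b);F_\sigma)\simeq0$. Equivalently, $\rsect([a,b];F_\sigma)\isoto(F_\sigma)_b$.
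\end{definition}

Causality is preserved by translations in $t$, and by tensoring with a locally constant sheaf which is free of rank one.

\begin{lemma}\label{le:causal}
The sheaf $W\circ B$ is causal.
\end{lemma}
\begin{proof}
We may assume that $S$ is a point. The complex $\rsect([a,b];(W\circ B)_\sigma)$ is the cohomology of
\[
\{(\gamma,t);\ a\leq t\leq b,\ \gamma\in P_t(\sigma(t))\}
\]
with coefficients in $e_1^{-1}B$. Send $(\gamma,t)$ to $(\overline{\sigma|_{[t,t']}}\cdot\gamma,\,t')$ and let $t'$ run from $t$ to $b$. This deformation retracts the space onto its slice $t=b$, and it preserves $e_1$.
\end{proof}

\begin{lemma}\label{le:orth}
Let $F$ be causal and let $0\leq a<b$. Then
\[
\RHom(F,(W\circ B)_{(a,b]})\simeq0.
\]
If $a>0$, one also has $\RHom(F_{[a,b)},W\circ B)\simeq0$.
\end{lemma}
\begin{proof}
Fix $c>b$ and set $Z=P_c\times S$. Let $\pi\colon Z\times\R\to Z$ be the projection, and let $B'$ be the inverse image of $B$ by $(\gamma,s)\mapsto(\gamma(0),s)$. Extend paths by constants outside $[0,1]$ and consider the proper map
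\[
f\colon Z\times\R\to X\times S\times\R,\qquad f(\gamma,s,t)=(\gamma(t/c),s,t).
\]
Over $[0,c]$, truncating $\gamma$ at $t/c$ and reversing it defines a proper map $P_c\times[0,c]\to\mathcal P|_{[0,c]}$. Its fibers are of the form $P_{c-t}(z)$, hence contractible. Therefore $\rR f_*\pi^{-1}B'\simeq W\circ B$ over $[0,c]$.

We have $(\pi^{-1}B')_{(a,b]}\simeq\rhom(\cor_{Z\times[a,b)},\pi^{-1}B')$ and $\pi^{-1}\simeq\pi^![-1]$. By adjunction, both complexes in the statement are thus isomorphic to
\[
\RHom((f^{-1}F)_{[a,b)},\pi^{-1}B')\simeq\RHom(\rR\pi_!((f^{-1}F)_{[a,b)}),B')[-1].
\]
The curves $t\mapsto\gamma(t/c)$ are $1$-Lipschitz. So all the stalks of $\rR\pi_!((f^{-1}F)_{[a,b)})$ vanish, by causality.
\end{proof}

\section{Bi-thickenings on geodesic spaces}
In this section $\cor$ is a field, and $X$ is a geodesic space satisfying~\eqref{hyp:proper}.

\subsection{Sequences of sheaves}
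Let $Z$ be a good space. A morphism of $\Der(\cor_Z)$ is a \emph{ghost} if it induces zero on all cohomology sheaves. Part (a) of the next lemma is classical~\cite{Ch98}.

\begin{lemma}\label{le:ghost}
{\rm(a)} There is an integer $N$ such that any composition of $N$ ghosts is zero.

{\rm(b)} Let $u_j\colon A_j\to B_j$ be a morphism of inductive, or of projective, sequences in $\Der(\cor_Z)$. Assume that the transition morphisms annihilate the kernel and the cokernel of $H^*(u_j)$. Then, for any cohomological functor $T$, the kernel and the cokernel of $T(u_j)$ are annihilated by any composition of $2N$ transition morphisms.
\end{lemma}
\begin{proof}
(a) Over a field, flabby sheaves are injective~\cite[Exe.~II.10]{KS90}. So injective dimensions are bounded by some integer $D$.

Given $B$, embed each $H^i(B)$ in an injective sheaf $I_i$ and lift these embeddings to a morphism $B\to I=\prod_iI_i[-i]$. Every ghost with target $I$ is zero. Hence a ghost with target $B$ lifts to the fiber $B'$ of $B\to I$. Since $B'\to B$ is itself a ghost, we compare towers instead of iterating on lifts: the same construction applied to $B'$ gives $B^{(D+1)}\to\dots\to B'\to B$, and any composition of $m$ ghosts with target $B$ factors through $B^{(m)}$. Indeed, if a morphism $A\to B$ factors through $B^{(m)}$, its composition with a ghost $A'\to A$ gives a ghost $A'\to B^{(m)}$, which lifts to $B^{(m+1)}$.

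The cohomology sheaves of $B^{(D)}$ are injective, so we may take $B^{(D+1)}=0$. Thus $N=D+1$ works.

(b) Complete the $u_j$ and the transition morphisms to morphisms of distinguished triangles, with third terms $C_j$. The sheaf $H^i(C_j)$ is an extension of $\ker H^{i+1}(u_j)$ by $\operatorname{coker}H^i(u_j)$. So two successive transition morphisms of $(C_j)$ compose to a ghost, and $2N$ of them compose to zero. Now use the long exact sequences for $T$.
\end{proof}

A sequence $(u_j)$ as in (b) will be called an \emph{asymptotic isomorphism}. We say that a morphism of $\Der(\cor_Z)$ has \emph{locally finite rank} if every point has an open neighborhood $U$ on which it factors through a constant complex $V_U$, with $V$ a graded vector space of finite total dimension.

\begin{lemma}\label{le:dual}
Let $(F_j)$ be a projective sequence in $\Der(\cor_Z)$ whose transition morphisms have locally finite rank. Let $G\in\Der(\cor_Z)$ and let $f\colon Z'\to Z$ be a continuous map of good spaces. Then the following are asymptotic isomorphisms:
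\[
{\rm(a)}\ \ \RD'F_j\otimes G\to\rhom(F_j,G),\qquad
{\rm(b)}\ \ f^{-1}\RD'F_j\to\RD'f^{-1}F_j,\qquad
{\rm(c)}\ \ F_j\to\RD'\RD'F_j.
\]
\end{lemma}
\begin{proof}
These morphisms are functorial in $F_j$ and commute with restriction to open subsets. They are isomorphisms when $F_j$ is replaced by $V_U$. So, locally, the transition morphisms of their kernels and cokernels factor through zero.
\end{proof}

\subsection{Regular points and tame spaces}

\begin{definition}\label{def:tame}
(a) A point $x$ is \emph{regular} if for every $\eps>0$ there is $0<\delta\leq\eps$ such that $\widetilde H^*(P_\eps(x,x))\to\widetilde H^*(P_\delta(x,x))$ is zero.

(b) The space $X$ is \emph{tame below $\alpha$} if the map $H^*(P_b(x,y))\to H^*(P_a(x,y))$ has finite rank for all $x,y$ and all $0\leq a<b<\alpha$. It is \emph{tame} if this holds with $\alpha=+\infty$.

(c) The space $X$ is a \emph{homology manifold} if $\omega_X$ is locally isomorphic to a shift of $\cor_X$.
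\end{definition}

If $X$ is tame below some $\alpha>0$, then all its points are regular. Indeed, the spaces $P_\delta(x,x)$ intersect in a single point, so $\varinjlim_{\delta\to0}\widetilde H^*(P_\delta(x,x))=0$. A finite-dimensional image in this system dies at some stage.

Set $A_\delta(x)=\stK_\delta\circ\cor_{\{x\}}$. This is the direct image of the constant sheaf by $e_1\colon P_\delta(x)\to X$. As $X$ is geodesic, the image of this map is $B_\delta(x)$. We get a morphism $\iota_\delta\colon\cor_{B_\delta(x)}\to A_\delta(x)$, which is injective on $H^0$.

\begin{lemma}\label{le:theta}
Let $x$ be regular and let $\eps>0$. For all small $\delta>0$ there is a morphism $\theta\colon A_\eps(x)\to\cor_{B_\delta(x)}$ such that $\iota_\delta\theta$ and $\theta\iota_\eps$ are the restriction morphisms.
\end{lemma}
\begin{proof}
Let $\delta\leq\eps/4$, let $z\in B_\delta(x)$ and choose $\beta\in P_\delta(x,z)$. Concatenation with $\beta$, then with $\bar\beta$, gives maps
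\[
P_\delta(z,x)\to P_{2\delta}(x,x)\subset P_{\eps/2}(x,x)\to P_\eps(z,x).
\]
Their composition is homotopic to the inclusion, by~\eqref{eq:repar}. So for $\delta$ small, $\widetilde H^*(P_\eps(z,x))\to\widetilde H^*(P_\delta(z,x))$ is zero for all $z\in B_\delta(x)$.

Hence there is a decreasing sequence $(\delta_j)$, starting with $\eps$, such that $(\iota_{\delta_j})$ is an asymptotic isomorphism. Apply Lemma~\ref{le:ghost} with $T=\Hom(A_\eps(x),\,\cdot\,)$. It shows that $A_\eps(x)\to A_\delta(x)$ factors as $\iota_\delta\theta$ for some $\delta$, and hence for all smaller ones. The second identity follows because $\iota_\delta$ is injective on $H^0$.
\end{proof}

An inductive or projective system is \emph{essentially constant} if the ind-object or pro-object it defines is constant. A projective sequence of vector spaces is essentially constant as soon as the dual inductive sequence is. To see this, note that its images stabilize, and that the stable images are eventually mapped isomorphically onto one another.

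\begin{lemma}\label{le:fixed}
Let $x$ be regular. Let $G\in\Der^{\rm b}(\cor_X)$ be such that $\stK_a\circ G\to G$ is an isomorphism for all $a\geq0$. Then the system $H^*(U;G)$, indexed by the neighborhoods $U$ of $x$, is essentially constant, and $G$ is constant near $x$.
\end{lemma}
\begin{proof}
Apply $H^*_c(X;\,\cdot\otimes G)$ to Lemma~\ref{le:theta}. The system $H^*(B_\delta(x);G)$ becomes isomorphic, as an ind-object, to the constant system $H^*(\stK_\delta\circ G)_x$. This is the first assertion.

In particular, setting $V=G_x$, there are an open ball $U$ centered at $x$ and a morphism $\varphi\colon V_U\to G|_U$ which is an isomorphism at $x$.

By hypothesis $W\circ G\simeq G\boxtimes\cor_{[0,+\infty)}$, and this sheaf is causal by Lemma~\ref{le:causal}. Let $\sigma\colon[0,b]\to U$ be a geodesic from $x$ to a point $z$. Apply causality to $\sigma$ and to its reverse: the two morphisms from $\rsect([0,b];\sigma^{-1}G)$ to $G_x$ and to $G_z$ are isomorphisms. The same holds for $V_U$. So $\varphi$ is an isomorphism at $z$.
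\end{proof}

\begin{proposition}\label{pro:rank}
Assume that $X$ is tame below $\alpha$. For $u<u'\leq0$, the morphism $W^{u'}\to W^u$ has locally finite rank on $X\times X\times(-\infty,\alpha)$.
\end{proposition}
\begin{proof}
By translation, it is enough to factor $W^{7\eta}\to W$ near a point $(x,y,t)$ with $t+7\eta<\alpha$. We may assume $t\geq0$. Set $I=(t-\eta,t+\eta)$ and, for $0<\delta\leq\eta$,
\[
S_\delta=P_\delta(x)\times P_\delta(y)\times I,\qquad N_\delta=B_\delta(x)\times B_\delta(y)\times I.
\]
Let $f_\delta\colon S_\delta\to X\times X\times I$ be the proper map $(\beta,\beta',s)\mapsto(\beta(1),\beta'(1),s)$. Then
\[
M_\delta:=\rR f_{\delta*}\cor\simeq A_\delta(x)\boxtimes A_\delta(y)\boxtimes\cor_I.
\]

(i) Over the point $(\beta,\beta',s)$ of $S_\eta$, consider the maps
\[
P_s(\beta(1),\beta'(1))\to P_{t+3\eta}(x,y)\subset P_{t+4\eta}(x,y)\to P_{s+7\eta}(\beta(1),\beta'(1)).
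\]
The first is $\gamma\mapsto\beta\cdot\gamma\cdot\bar\beta'$, where $\gamma$ is regarded as an element of $P_{t+\eta}$. The last is $\gamma\mapsto\bar\beta\cdot\gamma\cdot\beta'\in P_{t+6\eta}$. They are continuous over $S_\eta$, and by~\eqref{eq:repar} their composition is homotopic over $S_\eta$ to the inclusion.

The middle inclusion has finite rank in cohomology. By proper base change, the morphism $f_\eta^{-1}W^{7\eta}\to f_\eta^{-1}W$ therefore factors through $V_{S_\eta}$, with $V$ of finite dimension. Restricting to $S_\delta$ and taking direct images, we obtain factorizations
\[
W^{7\eta}\otimes M_\delta\to V\otimes M_\delta\to W\otimes M_\delta
\]
which are compatible with restriction in $\delta$.

(ii) The points $x$ and $y$ are regular. Lemma~\ref{le:theta} gives $\delta'<\delta<\eta$ and morphisms $\theta\colon M_\eta\to\cor_{N_\delta}$ and $\theta'\colon M_\delta\to\cor_{N_{\delta'}}$. Consider
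\[
W^{7\eta}\to W^{7\eta}\otimes M_\eta\to V\otimes M_\eta\xrightarrow{\theta}V_{N_\delta}\xrightarrow{\iota}V\otimes M_\delta\to W\otimes M_\delta\xrightarrow{\theta'}W\otimes\cor_{N_{\delta'}}.
\]
Since $\iota\theta$ and $\theta'\iota$ are the restriction morphisms, this composition is the natural one. On the interior of $N_{\delta'}$ it is the required factorization.
\end{proof}

\subsection{The invertibility theorem}

\begin{theorem}\label{th:main}
Let $X$ be a geodesic space satisfying~\eqref{hyp:proper} and let $\cor$ be a field. The following conditions are equivalent:

{\rm(a)} $X$ is a homology manifold and is tame below some $\alpha>0$;

{\rm(b)} $X$ is a tame homology manifold;

{\rm(c)} the path kernel is a bi-thickening, and regular points are dense in $X$.

\noindent When they hold, $\stK_{-a}\simeq\RD'\stK_a\otimes q_1^{-1}\omega_X$ for all $a\geq0$.
\end{theorem}

\begin{proof}
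The implication (b)$\Rightarrow$(a) is trivial.

\medskip\noindent
(A) \emph{Proof of} (a)$\Rightarrow$(c). All points are regular. Fix $0<b<\alpha$. It is enough to find $L$ with $\stK_b\circ L\simeq\cor_\Delta$. Indeed, $\stK_b$ is symmetric, so the transpose of $L$ is then a left inverse, and Lemma~\ref{le:extend} applies.

\smallskip
(i) \emph{The kernel $L$.} By~\eqref{eq:const} and Lemma~\ref{le:fixed}, the systems $H^*(U)$ are essentially constant. The dual of $H^*_c(U)$ is $H^*(U;\omega_X)$, a shift of $H^*(U)$ for $U$ small. So the systems $H^*_c(U)$ are essentially constant too, with one-dimensional limits. Hence $\cor_X$ is cohomologically constructible.

Set $J=(-\infty,\alpha)$ and let $q\colon X\times X\times J\to X\times J$ forget the first variable. By~\cite[Prop.~3.4.4]{KS90} we get $q^!\cor\simeq q_1^{-1}\omega_X$. On $X\times X\times J$, consider the inductive sequence
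\[
L_j=\RD'W^{-1/j}\otimes q_1^{-1}\omega_X\simeq\rhom(W^{-1/j},q^!\cor),
\]
and let $L$ be the homotopy colimit of the $L_j|_{t=b}$.

The map $q$ is proper on the support of $W^{-1/j}$. Therefore
\[
\rR q_!L_j\simeq\RD'\rR q_!W^{-1/j}\simeq\RD'\cor_{\{t\geq1/j\}}\simeq\cor_{\{t>1/j\}},
\]
compatibly with the transition morphisms. Thus $\rR q_{2!}L\simeq\cor_X$. By~\eqref{eq:const} and associativity,
\[
\rR q_{2!}(\stK_b\circ L)\simeq(\rR q_{2!}\stK_b)\circ L\simeq\rR q_{2!}L\simeq\cor_X.
\]
So it remains to prove that $\stK_b\circ L$ is supported by the diagonal.

\smallskip
(ii) \emph{Reduction to a sheaf on the line.} Let $x\neq y$. On $X\times J$, set
\[
F_j=W^{-1/j}\circ\cor_{\{y\}},\qquad w=\omega_X\boxtimes\cor_J.
\]
The sheaf $w$ is invertible for $\otimes$. The $F_j$ are causal, and their transition morphisms have locally finite rank by Proposition~\ref{pro:rank}. Let $p\colon X\times J\to J$ be the projection and set
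\[
E_j=\rR p_!(W_x\otimes\RD'F_j\otimes w).
\]
By Lemmas~\ref{le:dual}(b) and~\ref{le:ghost}, the cohomology of the stalk of $\stK_b\circ L$ at $(x,y)$ is $\varinjlim_jH^*(E_j)_b$.

Choose $0<a<\min(b,d(x,y)/2)$. At time $a$, the sheaves $W_x$ and $\RD'F_j$ have disjoint supports, so $(E_j)_a\simeq0$. We shall prove
\begin{equation}\label{eq:two}
\varinjlim_jH^*_c((a,b];E_j)=0,\qquad\varinjlim_jH^*_c([a,b);E_j)=0.
\end{equation}
The first equality gives $\varinjlim H^*([a,b];E_j)=0$. The second then gives $\varinjlim H^*(E_j)_b=0$, as required.

\smallskip
(iii) \emph{The first vanishing.} The sheaf $G=(W_x\otimes w)_{(a,b]}$ has compact support, and $H^*_c((a,b];E_j)=H^*_c(X\times J;\RD'F_j\otimes G)$. By Lemmas~\ref{le:dual}(a) and~\ref{le:ghost}, these groups have the same inductive limit as the cohomology of
\[
\RHom(F_j,G)\simeq\RHom(F_j\otimes w^{\otimes-1},(W_x)_{(a,b]}).
\]
This complex vanishes by Lemma~\ref{le:orth}, because $F_j\otimes w^{\otimes-1}$ is causal.

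\smallskip
(iv) \emph{The second vanishing.} We have $\omega_{X\times J}\simeq w[1]$. By Verdier duality, the dual of $\rsect_c([a,b);E_j)$ is
\[
\RHom((W_x)_{[a,b)}\otimes\RD'F_j\otimes w,\ w[1])\simeq\RHom((W_x)_{[a,b)},\RD'\RD'F_j)[1].
\]
Now $W_x$ is causal and $F_j$ is a translate of $W_y$. For $1/j<a$, Lemma~\ref{le:orth} therefore gives $\RHom((W_x)_{[a,b)},F_j)\simeq0$.

By Lemmas~\ref{le:dual}(c) and~\ref{le:ghost}, long enough compositions of transition morphisms vanish on the duals of the $H^*_c([a,b);E_j)$. Hence they vanish on these spaces themselves. This proves~\eqref{eq:two}.

\medskip\noindent
(B) \emph{Proof of} (c)$\Rightarrow$(b).

\smallskip
(i) \emph{Tameness at a regular end point.} Let $0\leq a<b$, let $x\in X$, and assume that $y$ is regular. Consider the functor $\Phi(F)=(\stK_a\circ F)_x$. We must show that $\Phi(A_{b-a}(y))\to\Phi(\cor_{\{y\}})$ has finite rank. By Lemma~\ref{le:theta}, this map factors through $\Phi(\cor_B)\to\Phi(\cor_{\{y\}})$ for some $B=B_\delta(y)$.

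Since $\stK_a$ is invertible, $\Phi$ has the right adjoint $V\mapsto G\otimes V$, where $G=\stK_{-a}\circ\cor_{\{x\}}$. Take $V=\Phi(\cor_{\{y\}})$ and write it as a direct sum of shifted lines $V_i$. Under the adjunction, composition with $\Phi(\cor_B)\to V$ becomes the map
\[
H^0_{\{y\}}(X;G\otimes V)\to H^0_B(X;G\otimes V).
\]
This map factors through
\[
H^0_c(B^\circ_\delta(y);G\otimes V)\simeq\bigoplus_iH^0_c(B^\circ_\delta(y);G\otimes V_i).
\]
Applied to the identity of $V$, this shows that $\Phi(\cor_B)\to V$ factors through a finite sum of the $V_i$.

\smallskip
(ii) \emph{Tameness in general.} Let $y$ be arbitrary and set $\eta=(b-a)/3$. Choose a regular point $y'$ and a path $\beta\in P_\eta(y,y')$. Concatenation with $\beta$, then with $\bar\beta$, gives maps
\[
P_a(x,y)\to P_{a+\eta}(x,y')\subset P_{a+2\eta}(x,y')\to P_b(x,y)
\]
whose composition is homotopic to the inclusion. By (i), $X$ is tame. In particular, all its points are regular.

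\smallskip
(iii) \emph{The dualizing complex.} Denote by $\rho_F\colon\stK_a\circ F\to F$ the natural morphism. By~\eqref{eq:const}, $\rsect_c(X;\rho_F)$ is an isomorphism. Hence
\[
\Hom(F,\omega_X)\to\Hom(\stK_a\circ F,\omega_X),\qquad g\mapsto g\,\rho_F=\rho_{\omega_X}\,(\stK_a\circ g),
\]
is bijective for all $F$. As $\stK_a\circ\cdot$ is an equivalence, Yoneda's lemma shows that $\rho_{\omega_X}$ is an isomorphism.

By Lemma~\ref{le:fixed}, near any point $x$ we have $\omega_X\simeq V_X$ for some graded vector space $V$, and the system $H^*(U;\omega_X)$ is essentially constant. This system is dual to $H^*_c(U)$, which is therefore essentially constant, with some limit $V'$. So the system $H^*_c(U;\omega_X)\simeq H^*_c(U)\otimes V$ is essentially constant with limit $V'\otimes V$.

Being essentially constant, the last system computes $H^*_{\{x\}}(X;\omega_X)\simeq\cor$. Thus $V'\otimes V\simeq\cor$, and $V$ is one-dimensional.

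\medskip\noindent
(C) Under these conditions, $\stK_{-a}\circ\cdot$ is the right adjoint of $\stK_a\circ\cdot$ on $\Der(\cor_{X\times X})$. By base change and the symmetry of $\stK_a$, the value of this right adjoint at $\cor_\Delta$ is $\rhom(\stK_a,q_2^!\cor_X)$. Finally, $q_2^!\cor_X\simeq q_1^{-1}\omega_X$ as in (A)(i).
\end{proof}

\subsection{Good metric spaces}

\begin{corollary}\label{cor:good}
Let $X$ be a good metric space, with $\alpha$ as in~\eqref{hyp:good}.

{\rm(a)} The metric thickening is a bi-thickening if and only if $X$ is a homology manifold. In that case $\stK_{-a}\simeq\cor_{\Delta^\circ_a}\otimes q_1^{-1}\omega_X$ for $0<a<\alpha$.

{\rm(b)} If $X$ is a topological manifold, the metric thickening is a bi-thickening, given by the same formula, over any commutative ring of finite global dimension.
\end{corollary}
\begin{proof}
(a) By the proof of Theorem~\ref{th:path}, $W\simeq\cor_{\{d\leq t\}}$ for $t<\alpha$. So $X$ is tame below $\alpha$, all its points are regular, and Theorem~\ref{th:main} applies.

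For the formula, note that $\RD'W^{-1/j}\simeq\rsect_{Z_j}\cor$ with $Z_j=\{d\leq t-1/j\}$. Each $Z_j$ lies in the interior of the next one. The homotopy colimit is therefore $\cor_{\{d<t\}}$, and this computes the inverse $L$ of part (A) above.

(b) Work over $\Z$ and set $L=\Z_{\Delta_a^\circ}\otimes q_1^{-1}\omega_X$. Consider the stalks of $\Z_{\Delta_a}\circ L$ outside $\Delta$, and the stalks of the cone of the trace morphism $\rR q_{2!}L\to\Z_X$. By (a) and step (A)(i), they vanish after tensoring with any prime field. Hence they vanish. As in (A)(i), it follows that $\Z_{\Delta_a}\circ L\simeq\Z_\Delta$. Now extend scalars, transpose, and apply Lemma~\ref{le:extend}.
\end{proof}

\begin{example}
In a $\mathrm{CAT}(\kappa)$ space, balls of uniformly small radius are convex, and their intersections are contractible or empty~\cite[Ch.~II.1]{BH99}. A proper finite-dimensional $\mathrm{CAT}(\kappa)$ space is thus a good metric space. It has a metric bi-thickening exactly when it is a homology manifold. This is the case for a flat cone of angle at least $2\pi$, and it is not the case for a tree with a branch point.
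\end{example}

\subsection{Example: sub-Finsler manifolds}
Let $X$ be a connected $C^\infty$-manifold. Assume that we are given
\begin{equation}\label{hyp:sub}
\left\{\parbox{66ex}{smooth vector fields $V_1,\dots,V_m$ whose iterated brackets span $TX$,\\
a family of norms $\|\cdot\|_x$ on $\R^m$, continuous in $x\in X$.}\right.
\end{equation}
A \emph{control} $u\in L^\infty([0,1];\R^m)$ and an initial point determine a trajectory $\gamma_u$, by $\dot\gamma=\sum u_iV_i(\gamma)$. Its \emph{cost} is
\[
c(u)=\operatorname*{ess\,sup}_t\|u(t)\|_{\gamma_u(t)}.
\]
Let $d(x,y)$ be the infimum of the costs of the trajectories from $x$ to $y$. By the Chow--Rashevskii theorem~\cite[\S\,3.2]{ABB20}, $d$ is a length distance which defines the topology of $X$. If it is complete, it is proper and geodesic.

All sub-Riemannian distances are of this type. So is the distance of any continuous reversible Finsler metric $F$. For the latter, choose fields $V_i$ spanning $TX$, and let $\|u\|_x$ be the sum of $F(\sum u_iV_i(x))$ and of the Euclidean norm of the orthogonal projection of $u$ on the kernel of $\R^m\to T_xX$.

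\begin{theorem}\label{th:subfinsler}
Assume~\eqref{hyp:sub} and assume that $d$ is complete. Then $X$ is tame, and its path kernel is a bi-thickening.
\end{theorem}
\begin{proof}
By Theorem~\ref{th:main} it is enough to prove tameness. Fix $x,y$ and $0\leq a<b$, and set $\eta=(b-a)/3$. All trajectories below start at $x$. Multiplying the $V_i$ by a cut-off function equal to $1$ near $B_b(x)$ does not affect the trajectories of cost at most $b$. So we may assume that $\gamma_u$ is defined for all $u$. The map $u\mapsto\gamma_u$ is then continuous on bounded subsets of $L^\infty$, endowed with the weak$^*$ topology. On such subsets $c$ is lower semi-continuous, because the norms are convex and continuous in $x$.

\smallskip
(i) The set $C=\{u;\ c(u)\leq a,\ \gamma_u(1)=y\}$ is compact. Any path of $P_a(x,y)$ is a uniform limit of trajectories of cost at most $a+o(1)$: subdivide it and join consecutive points. By compactness, the map $C\to P_a(x,y)$ is therefore onto. Its fibers are convex, so $H^*(P_a(x,y))\isoto H^*(C)$.

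\smallskip
(ii) Let $n=\dim X$. The proof of the Chow--Rashevskii theorem in loc.\ cit.\ provides arbitrarily small $s^0\in\R^n$ and indices $i_1,\dots,i_n$ such that
\[
s\mapsto e^{s_nV_{i_n}}\circ\dots\circ e^{s_1V_{i_1}}(y)
\]
is a local diffeomorphism at $s^0$. Follow these flows, and then undo those of $s^0$. This gives an open neighborhood $U$ of $y$ and a continuous family of paths $\beta_z\in P_\eta(y,z)$, $z\in U$.

Let $O$ be the set of controls $v$ with $c(v)<a+\eta$ and $\gamma_v(1)\in U$. Define
\[
g\colon O\to P_b(x,y),\qquad g(v)=\gamma_v\cdot\bar\beta_{\gamma_v(1)}\cdot\beta_y.
\]
By~\eqref{eq:repar}, $g|_C$ is homotopic to the natural map $C\to P_a(x,y)\subset P_b(x,y)$.

\smallskip
(iii) Let $\pi_Nu$ be the step function obtained by averaging $u$ on the intervals $[i/N,(i+1)/N]$. Set $u_\lambda=(1-\lambda)u+\lambda\pi_Nu$. As $N\to\infty$, $u_\lambda$ tends weakly to $u$, uniformly in $(u,\lambda)\in C\times[0,1]$. Hence $\gamma_{u_\lambda}$ tends uniformly to $\gamma_u$. By convexity and continuity of the norms, $c(u_\lambda)\leq a+o(1)$.

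So for $N$ large, $u_\lambda$ is a homotopy in $O$ from the inclusion of $C$ to $\pi_N$. The intersection of $O$ with the finite-dimensional space of step functions is open. It therefore contains a compact polyhedron $Q$ which contains $\pi_N(C)$. Thus $H^*(P_b(x,y))\to H^*(C)$ factors through the finite-dimensional space $H^*(Q)$.
\end{proof}

\subsection{Example: a kernel on the plane which is not invertible}

\begin{proposition}\label{pro:counter}
There is a proper geodesic distance on $\R^2$, defining the usual topology, for which no $\stK_a$ with $a>0$ is invertible.
\end{proposition}
\begin{proof}
(i) Frankel and Katz~\cite{FK93} proved that the length of the loops needed to contract the boundary of a Riemannian disc cannot be bounded in terms of its diameter and its perimeter. By scaling, for each $j\geq1$ there is a Riemannian disc $D_j$, with diameter and perimeter at most $8^{-j}$, whose boundary cannot be contracted through loops of length at most $3$.

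In the Euclidean plane, replace the round disc with center $(2^{-j},0)$ and with the same perimeter by $D_j$, for all $j$. The resulting length space $X$ is proper and homeomorphic to $\R^2$.

There is a $2$-Lipschitz retraction $r_j\colon X\to D_j$. To construct it, collapse each $D_i$ with $i\neq j$ to a point, by a radial map supported in the concentric disc of twice the radius. Then project the exterior of $D_j$ on its boundary.

\smallskip
(ii) Let $\lambda_j$ be the loop at $0$ which follows a geodesic to $\partial D_j$, runs once around $\partial D_j$, and comes back. Its length tends to $0$.

Assume that $0$ is regular. For $j$ large, no locally constant function on the compact space $P_1(0,0)$ separates $\lambda_j$ from the constant loop. So these two loops are joined by chains in $P_1(0,0)$ with arbitrarily small steps. Apply $r_j$ to such a chain.

Two sufficiently close $2$-Lipschitz loops $\gamma,\gamma'$ in $D_j$, with the same base point, are homotopic through loops of length at most $3$. Indeed, follow $\gamma$ up to time $s$, cross to $\gamma'(s)$ by a short path depending continuously on $s$, and finish along $\gamma'$. Moreover, $r_j\lambda_j$ is freely homotopic to $\partial D_j$ through loops of length at most $2$. This contradicts the choice of $D_j$. So $0$ is not regular, and $X$ is not tame.

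\smallskip
(iii) The points having a Riemannian neighborhood are dense. They are regular, since $P_\eps(x,x)$ is acyclic for small $\eps$ at such a point, by the argument of Theorem~\ref{th:path}(ii). By Theorem~\ref{th:main} and Lemma~\ref{le:extend}, no $\stK_a$ with $a>0$ is invertible.
\end{proof}

\section{The case of complete Riemannian manifolds}
In this section $\cor$ is again any commutative ring of finite global dimension. Let $X$ be a connected complete Riemannian manifold. The function $h(x,\xi)=-\|\xi\|_x$ has a complete Hamiltonian flow outside the zero-section.

Let $K^h$ be its quantization~\cite[Th.~3.7]{GKS12}, a locally bounded sheaf on $X\times X\times\R$. Let $\stK^h$ be the associated bi-thickening~\cite[\S\,3.1]{PS23}. Its restriction morphisms are given by
\begin{equation}\label{eq:zigzag}
K^h|_{t=b}\xleftarrow{\ \sim\ }\rR p_*(K^h_{[a,b]})\to K^h|_{t=a},
\end{equation}
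where $p$ forgets $t$. We use two known results.
\begin{itemize}
\item \cite[Prop.~3.12]{GKS12}. Let $I$ be an open interval containing $0$. A locally bounded sheaf $F$ on $X\times I$ with micro-support in $\{\tau=\|\xi\|_x\}$ is determined up to isomorphism by $A=F|_{t=0}$. It is the restriction of $K^h\circ A$, which has this property.
\item \cite[\S\,3.3]{PS23}. If $X$ is compact, it is a good metric space. For $|t|$ small, $K^h$ is then supported by $\{d\leq|t|\}$, and its restriction to $t\geq0$ is $\cor_{\{d\leq t\}}$.
\end{itemize}

\begin{lemma}\label{le:local}
Let $C\subset X$ be compact. There is $\alpha>0$ such that, for every $A\in\Der^{\rm b}(\cor_X)$ supported by $C$, one has $(K^h\circ A)_{[0,\alpha]}\simeq(W\circ A)_{[0,\alpha]}$.
\end{lemma}
\begin{proof}
By doubling a compact domain, embed a neighborhood $U$ of $C$ isometrically in a closed Riemannian manifold $X'$. Let $K'$ and $W'$ be the two kernels of $X'$. Choose $\alpha$ such that $2\alpha<d(C,X\setminus U)$, and such that both the second result above and the isomorphism $W'\simeq\cor_{\{d\leq t\}}$ hold on $X'$ for $|t|<2\alpha$.

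For $|t|<2\alpha$, the sheaf $K'\circ A$ is supported over a compact subset of $U$. Extend it by zero to $X$. By the first result, we obtain $K^h\circ A$. For $0\leq t\leq\alpha$ this sheaf is $W'\circ A$. The latter coincides with $W\circ A$, since $X$ and $X'$ have the same paths of length at most $\alpha$ ending in $C$.
\end{proof}

\begin{theorem}\label{th:riemann}
Let $X$ be a connected complete Riemannian manifold. Then:

{\rm(a)} $K^h_{[0,+\infty)}\simeq W$. In particular, for $t\geq0$, the stalk of $K^h$ at $(x,y,t)$ is $\rsect(P_t(x,y);\cor)$.

{\rm(b)} The path kernel is a bi-thickening, isomorphic to $\stK^h$.
\end{theorem}
\begin{proof}
(i) Fix $y\in X$ and $T>0$. Let $\alpha$ be given by Lemma~\ref{le:local} for $C=B_T(y)$. Set $F=K^h\circ\cor_{\{y\}}$ and $F_a=F|_{t=a}$. By the first result above, the translate of $F$ by $a$ is $K^h\circ F_a$.

An induction on $m$ now gives the following, for $a=m\alpha\leq T$. The complex $F_a$ is bounded, lies in non-negative degrees and is supported by $B_a(y)$. Moreover, up to translation,
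\begin{equation}\label{eq:step}
F_{[a,a+\alpha]}\simeq(W\circ F_a)_{[0,\alpha]}.
\end{equation}
The vanishing of $\rsect_c$ on half-open intervals can be checked on a subdivision. By Lemma~\ref{le:causal}, the sheaf $K^+=K^h_{[0,+\infty)}$ is therefore bounded below and causal, the second factor $X$ being the parameter space.

\smallskip
(ii) Apply Lemma~\ref{le:orth} with $B=\cor_\Delta$. We get $\RHom(K^+,W_{(0,b]})\simeq0$ for all $b>0$. Since $W_{(0,+\infty)}$ is the homotopy limit of the $W_{(0,b]}$, restriction to $t=0$ is a bijection
\[
\Hom(K^+,W)\isoto\Hom(\cor_\Delta,\cor_\Delta).
\]
Let $\psi\colon K^+\to W$ correspond to the identity.

Keep the notations of (i), and assume that $\psi$ is an isomorphism on $X\times\{y\}\times\{a\}$, with $a=m\alpha\leq T$. By concatenation, $(W_y)_{[a,a+\alpha]}$ is a translate of $(W\circ\stK_a\circ\cor_{\{y\}})_{[0,\alpha]}$. Together with~\eqref{eq:step}, this identifies the restriction of $\psi$ to $X\times\{y\}\times[a,a+\alpha]$ with an endomorphism of $(W\circ F_a)_{[0,\alpha]}$ which is invertible at $t=0$.

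By Lemmas~\ref{le:causal} and~\ref{le:orth}, restriction to $t=0$ is an isomorphism from the endomorphism ring of this object to that of $F_a$. So our endomorphism is invertible. By induction on $m$, $\psi$ is an isomorphism. This proves (a).

\smallskip
(iii) The projection $\mathcal P|_{[a,b]}\to P_b$ has intervals as fibers. So the construction~\eqref{eq:zigzag}, applied to $W$, gives the morphisms $\rho_{a,b}$ of the path kernel. Hence $\psi$ induces an isomorphism of presheaves $\stK^h\to\stK$ on $\R_{\geq0}$. In particular, the $\stK_a$ are invertible.

The two isomorphisms $\stK^h_a\circ\stK^h_b\to\stK_{a+b}$ obtained from $\psi$ and $\phi_2$ differ by an automorphism of an invertible kernel, that is, by a scalar. Both are compatible with the morphisms to $\cor_\Delta$, and $\rho_{0,a+b}$ is surjective on $H^0$. So this scalar is $1$ and $\psi$ is monoidal. Lemma~\ref{le:extend} completes the proof of (b).
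\end{proof}

\end{document}
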